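\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\diag}{\operatorname{diag}}

\title{Short proofs of the stability theorems for elliptic relative
equilibria of four bodies with two infinitesimal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two small masses near the same triangular Lagrangian point of two primaries
give rise to non-convex and convex central configurations. Using Maslov-type
index theory, Q.~Zhou showed that in the limit of vanishing masses the
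non-convex elliptic relative equilibria are always linearly unstable, and he
determined the stability diagram of the convex ones. We give short proofs of
both results without symplectic index theory. In the non-convex case one
explicit quadratic form grows exponentially. This also yields a simple real
Floquet multiplier larger than $85$, for all masses of the primaries and all
eccentricities. In the convex case the diagram follows from the intermediate
value theorem applied to two continuous functions.
\end{abstract}

\section{Introduction and main results}

Consider masses $m_1,\dots,m_4>0$ of total mass $1$ at positions
$q_1,\dots,q_4\in\R^2$. Newton's equations are
\begin{equation}\label{newton}
\ddot q_i=\sum_{j\ne i}m_j\varphi(q_i-q_j),\qquad \varphi(u)=-\frac{u}{|u|^3}.
\end{equation}
After scaling, a \emph{central configuration} $a=(a_1,\dots,a_4)$ is a solution of
\begin{equation}\label{cc}
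a_i+\sum_{j\ne i}m_j\varphi(a_i-a_j)=0,\qquad 1\le i\le4 .
\end{equation}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$R(t)=\exp(tJ)$. If $(r,t)$ are polar coordinates along a Kepler ellipse of
eccentricity $e\in[0,1)$, with $t$ the true anomaly, then $q_i=rR(t)a_i$
solves \eqref{newton}. Meyer and Schmidt \cite{MS} call this solution an
\emph{elliptic relative equilibrium} (ERE).

For three bodies, the linearization at an ERE leads to a system of the form
\begin{equation}\label{sys}
z''+2Jz'=\frac{Kz}{k},\qquad z=(x,y)^T,\qquad k=1+e\cos t,
\end{equation}
where $K$ is a constant symmetric matrix and $'=d/dt$. With $p=z'+Jz$,
this is the linear Hamiltonian system in $(p,z)$ with coefficient matrix
$\left(\begin{smallmatrix}I&-J\\J&I-K/k\end{smallmatrix}\right)$.
It is \emph{linearly stable} if its monodromy matrix is diagonalizable with
spectrum on the unit circle. Mart\'{\i}nez, Sam\`a and Sim\'o
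\cite{MSS1,MSS2} studied such systems for $e$ near $0$ and near $1$. All
eccentricities were treated with Maslov-type indices by Hu, Long and Sun
\cite{HLS} for the Lagrangian solutions, and by Zhou and Long \cite{ZL} for
the Euler solutions.

Now let $m_3,m_4\to0$ and $m_1\to m\in(0,1)$. Suppose that the central
configurations converge, and that $a_3$ and $a_4$ tend to the same point $L$,
which forms an equilateral triangle with the limits of $a_1$ and $a_2$.
Xia \cite{Xia} found four such families, two non-convex and two convex. Put
\[
\beta=27m(1-m),\qquad \lambda_\pm=\frac{3\pm\sqrt{9-\beta}}2,\qquad
K_\lambda=\diag(3\lambda,\,3-2\lambda).
\]
We allow $0\le\beta\le\frac{27}4$, so that $\lambda_-\in[0,\frac34]$ and
$\lambda_+\in[\frac94,3]$. The three theorems below are due to Zhou
\cite[Theorems 1.1, 1.3 and 1.7]{Zhou}, apart from the quantitative statement
in Theorem~\ref{thmN}. Our purpose is to give simpler proofs of them.

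\begin{theorem}\label{thmR}
Remove the translations from the linearized system at the ERE. As
$m_3,m_4\to0$, with any mass ratio, what remains converges in suitable
coordinates to the sum of three independent Hamiltonian systems. They are the
linearized Kepler problem, the Lagrangian system \eqref{sys} with
$K=\diag(\lambda_+,\lambda_-)$, and the \emph{essential part}, which is
\eqref{sys} with $K=K_\lambda$. Here $\lambda=\lambda_+$ for non-convex
configurations and $\lambda=\lambda_-$ for convex ones.
\end{theorem}

The first two systems are described in \cite{HLS}. Let $M_{\lambda,e}$ be the
monodromy matrix of the essential part. We write $\sim$ for symplectic
conjugacy, $\diamond$ for the symplectic direct sum, and
$D(\rho)=\diag(\rho,\rho^{-1})$.

\begin{theorem}\label{thmN}
The non-convex ERE is linearly unstable for all $\beta\in[0,\frac{27}4]$ and
$e\in[0,1)$. More precisely, for every $\lambda\ge\frac94$ the matrix
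$M_{\lambda,e}$ has a simple real eigenvalue
\begin{equation}\label{bound}
\rho>\exp\int_0^{2\pi}\frac{dt}{\sqrt{2(1+e\cos t)}}\ \ge\ \exp(\sqrt2\,\pi)>85 .
\end{equation}
In particular $M_{\lambda,e}\sim M_1\diamond D(\rho)$ for some
$M_1\in{\rm Sp}(2)$.
\end{theorem}

In the next statement, $i_{-1}$ is the Morse index of the action form
\eqref{Q} on antiperiodic functions. By \cite[p.~172]{Long} it equals the
Maslov-type index used in \cite{Zhou}; our proofs do not use this equality.
A symplectic matrix is \emph{strongly stable} if all nearby symplectic
matrices are linearly stable, and \emph{hyperbolic} if it has no eigenvalue
on the unit circle.

\begin{theorem}\label{thmC}
For the convex ERE, write $M=M_{\lambda_-,e}$. There are continuous functions
$0<\beta_l\le\beta_m\le\beta_r<\frac{27}4$ of $e\in[0,1)$ with the following
properties.
\begin{enumerate}
\item[(i)] If $0<\beta<\beta_l$, then $M\sim R(\theta_1)\diamond R(\theta_2)$
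with $\theta_1,\theta_2\in(\pi,2\pi)$, and $M$ is strongly stable.
\item[(ii)] If $\beta_l<\beta<\beta_m$, then $M\sim R(\theta)\diamond D(-\rho)$
with $\theta\in(\pi,2\pi)$ and $\rho>1$, and $M$ is unstable.
\item[(iii)] If $\beta_m<\beta<\beta_r$, then
$M\sim R(\theta_1)\diamond R(\theta_2)$ with $\theta_1\in(\pi,2\pi)$ and
$\theta_2\in(0,\pi)$, and $M$ is strongly stable.
\item[(iv)] $M$ is hyperbolic if and only if $\beta>\beta_r$.
\item[(v)] $-1$ is an eigenvalue of $M$ exactly when
$\beta\in\{\beta_l,\beta_m\}$. The index $i_{-1}$ equals $2$, $1$, $0$ on
$[0,\beta_l)$, $[\beta_l,\beta_m)$, $[\beta_m,\frac{27}4]$ respectively.
\item[(vi)] $\beta_l$ and $\beta_m$ are the minimum and the maximum of two
real analytic functions $\beta_1,\beta_2$ with
\[
\beta_1(0)=\beta_2(0)=\frac{1331-35\sqrt{1297}}{288},\qquad
-\beta_1'(0)=\beta_2'(0)=\frac{2525+67\sqrt{1297}}{288\sqrt{1297}} .
\]
In particular, their graphs meet only at isolated points.
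\item[(vii)] $\beta_r(0)=\frac{16}{625}(182-37\sqrt{21})$, and
$\beta_m<\beta_r$ for small $e$. All three functions tend to $0$ as $e\to1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thmC} corrects two misprints in the arXiv text of
\cite[Theorem 1.7]{Zhou}. There the limit as $e\to1$ is given as $1$, and
items (iv) and (v) have the subscript $l$ in place of $r$. In \cite{Zhou},
non-convex instability is deduced from a description of all
$\pm1$-degenerate curves over an enlarged parameter range (Theorems 1.4 and
1.6 there). We neither need nor reprove that description.
\end{remark}

Two recent results also imply the instability in Theorem~\ref{thmN}. Chu
\cite{Chu} obtains a factor $D(\rho)$ whenever $\det K<0$ and
$\operatorname{tr}K>2$, by monotonicity and parity of Maslov-type indices.
Hu and Wu \cite{HW1} prove a general parity law, which gives a real
multiplier above $1$ when $\det K<0$. They work with a tridiagonal Fourier
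representation and a relative Hill formula. Both results cover more matrices
than Theorem~\ref{thmN}. Wang and Zhou \cite{WZ} use a periodic Riccati
decomposition to exclude complex saddles in the non-convex family, and to
locate the transition to them in the convex family.

Our proof of Theorem~\ref{thmN} needs no indices, boundary value problems or
deformation of parameters. It consists in differentiating
\[
V=\tfrac12\big(\langle K_\lambda z,z\rangle-k|z'|^2\big)
+\tfrac32\sqrt{k/2}\;x(x'-y)
\]
and completing squares. Indefinite Lyapunov functions and invariant cones
are classical tools (see \cite{Woj}), and cone criteria are applied to other
four-body configurations in \cite{HW2}. The time scale we use is McGehee's
\cite{McG}; blow-ups of this kind were applied to ERE in \cite{MSS2,HO}. The
contribution here is the particular form $V$.

For Theorem~\ref{thmC} we keep several ingredients from \cite{HLS,Zhou}: a
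positive reference form, the Kepler endpoint, a reflection symmetry, and a
compactness argument as $e\to1$. We replace the splitting numbers and the
case analysis of normal forms by the band functions of Floquet--Bloch theory
and a count of their level sets.

Section~\ref{s2} derives the linearized system, and Section~\ref{s3} proves
Theorem~\ref{thmR}. Sections~\ref{s4} and~\ref{s5} prove Theorems~\ref{thmN}
and~\ref{thmC}; each of them can be read on its own.

\section{Reduction of the linearized system near an ERE}\label{s2}

Substitute $q_i=rR(t)z_i$ in \eqref{newton} and take $t$ as the independent
variable. This gives the usual equations in rotating-pulsating coordinates,
\[
k(z_i''+2Jz_i')=z_i+\sum_{j\ne i}m_j\varphi(z_i-z_j).
\]
The linearization at the equilibrium $z=a$ is $k(\xi''+2J\xi')=\cK\xi$, where
$J$ acts on each component and
\begin{equation}\label{bigK}
(\cK\xi)_i=\xi_i+\sum_{j\ne i}m_j\,d\varphi(a_i-a_j)(\xi_i-\xi_j),\qquad
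d\varphi(u)=\frac1{|u|^3}\Big(\frac{3uu^T}{|u|^2}-I\Big).
\end{equation}
In the mass inner product, $\cK$ is symmetric and $J$ is skew. The map $\cK$
fixes the translations, and \eqref{cc} gives $\cK a=3a$ and $\cK Ja=0$. So
the span $\cN$ of the translations, $a$ and $Ja$ is invariant under $\cK$ and
$J$, and so is its orthogonal complement. This is the splitting of \cite{MS}.

On the span of $a$ and $Ja$ we obtain \eqref{sys} with $K=\diag(3,0)$, which
is the linearized Kepler problem. We identify the complement of $\cN$ with
the quotient $(\R^2)^4/\cN$. Since $a_1\ne a_2$, each class has exactly one
representative of the form $(0,0,\xi_3,\xi_4)$, and $J$ preserves this form.

\section{The limit of two small masses}\label{s3}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Put $\epsilon=m_3+m_4$ and $u=a_3-a_4$. By \eqref{cc}, $|a_1-a_2|\to1$. So
$n_j=\lim(L-a_j)$, $j=1,2$, are unit vectors with
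$\langle n_1,n_2\rangle=\frac12$. The matrix
\[
H=I+m\,d\varphi(n_1)+(1-m)\,d\varphi(n_2)=3m\,n_1n_1^T+3(1-m)\,n_2n_2^T
\]
has trace $3$ and determinant $\beta/4$. Its eigenvalues are therefore
$\lambda_\pm$.

Subtracting the fourth equation of \eqref{cc} from the third gives
\[
(H+o(1))\,u=\epsilon|u|^{-3}u .
\]
Hence, along a subsequence, $u/|u|$ tends to a unit eigenvector $n$ of $H$,
and $\epsilon|u|^{-3}$ tends to its eigenvalue $\lambda$. It follows that
$\epsilon\,d\varphi(u)\to\lambda(3nn^T-I)$.

The shape of the configuration determines $\lambda$. For small $\epsilon$,
the points $a_1,a_2$ are vertices of the convex hull. The point $a_4$ lies
inside the triangle $a_1a_2a_3$ exactly when $u$ is a positive combination
of $a_4-a_1$ and $a_4-a_2$, and the same holds with $3$ and $4$ exchanged and
$u$ replaced by $-u$. In the basis $n_1,n_2$ all entries of $H$ are positive.
By Perron's theorem, the two coordinates of $n$ in this basis are nonzero,
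with equal signs if $\lambda=\lambda_+$ and opposite signs if
$\lambda=\lambda_-$. Thus $\lambda=\lambda_+$ in the non-convex case and
$\lambda=\lambda_-$ in the convex case. In particular, $\lambda$ and $nn^T$
do not depend on the subsequence.

On the quotient use the coordinates
\[
\eta=(m_3\xi_3+m_4\xi_4)/\epsilon,\qquad \delta=\xi_3-\xi_4 .
\]
This change commutes with $J$. It is bounded, with bounded inverse, uniformly
in $m_3/m_4$. For $\xi=(0,0,\xi_3,\xi_4)$, formula \eqref{bigK} shows that
$(\cK\xi)_1$ and $(\cK\xi)_2$ are $O(\epsilon)|\xi|$, and that
\[
(\cK\xi)_3=(H+o(1))\xi_3+m_4\,d\varphi(u)\delta,\qquad
(\cK\xi)_4=(H+o(1))\xi_4-m_3\,d\varphi(u)\delta .
\]
Passing to the representative of $\cK\xi$ changes these two vectors by
$O(\epsilon)|\xi|$. So the map induced by $\cK$ converges to
\[
(\eta,\delta)\longmapsto\big(H\eta,\ (H+\lambda(3nn^T-I))\delta\big).
\]
In the basis $n,Jn$ we have $H=\diag(\lambda,3-\lambda)$, so the second block
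is $K_\lambda$. A rotation brings the first block to
$\diag(\lambda_+,\lambda_-)$.
\end{proof}

\section{Instability of the non-convex ERE}\label{s4}

\subsection{A quadratic Lyapunov function}

Let $\lambda\ge\frac94$, and put
\[
A=\tfrac32\lambda\ge\tfrac{27}8,\qquad C=\lambda-\tfrac32\ge\tfrac34,\qquad
w=\sqrt{k/2},\qquad v=-2w'=\frac{e\sin t}{\sqrt{2k}} .
\]
From now on a dot denotes $d/d\tau$, where $d\tau=dt/w$. Then
$\dot w=-\frac12vw$, and the essential part reads
\begin{equation}\label{tau}
\ddot x=Ax-\tfrac12v\dot x+2w\dot y,\qquad
\ddot y=-Cy-\tfrac12v\dot y-2w\dot x .
\end{equation}
The eccentricity enters the argument only through the inequality
\begin{equation}\label{disc}
v^2+w^2=1-\frac{1-e^2}{2k}<1 .
\end{equation}
Define
\[
E=Ax^2-Cy^2-\dot x^2-\dot y^2,\qquad F=x(\dot x-wy),\qquad V=E+\tfrac32F .
\]

\begin{lemma}\label{key}
Along every nonzero solution of \eqref{tau} we have $\dot V>V$.
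\end{lemma}

\begin{proof}
Equations \eqref{tau} give
\[
\dot E=v(\dot x^2+\dot y^2),\qquad
\dot F=Ax^2+\dot x^2+w(x\dot y-\dot xy)-\tfrac12vF .
\]
With $h=1+\frac12v$, it follows that
\begin{align*}
\dot V-V={}&\tfrac12Ax^2+Cy^2+(\tfrac52+v)\dot x^2+(1+v)\dot y^2
 +\tfrac32wx\dot y-\tfrac32hx\dot x+\tfrac32wy(hx-\dot x)\\
={}&\tfrac34(hx-\dot x+wy)^2+(1+v)\Big(\dot y+\frac{3wx}{4(1+v)}\Big)^2
 +(\tfrac74+v)\dot x^2\\
&+\big(C-\tfrac34w^2\big)y^2
 +\Big(\frac A2-\frac34h^2-\frac{9w^2}{16(1+v)}\Big)x^2 .
\end{align*}
By \eqref{disc} we have $|v|<1$, $w^2<1$ and $w^2/(1+v)<1-v$. So the first
four coefficients are positive, and the last one exceeds
\[
\tfrac{27}{16}-\tfrac34\big(1+\tfrac12v\big)^2-\tfrac9{16}(1-v)
=\tfrac3{16}(1-v)(2+v)>0 .
\]
The five squares vanish together only if $x=y=\dot x=\dot y=0$.
\end{proof}

\subsection{The real multiplier}

\begin{proof}[Proof of Theorem~\ref{thmN}]
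The solution with $(x,y,\dot x,\dot y)=(1,0,0,0)$ at $\tau=0$ starts with
$V=A$. By Lemma~\ref{key}, $V\ge A\exp\tau$ for all $\tau\ge0$. The
coefficients of $V$ are bounded, so this solution grows exponentially. This
proves the instability.

The finer statement follows from the usual inertia argument for Stein's
inequality. Let $T=\int_0^{2\pi}dt/w$ be the period in $\tau$, and put
$N=\exp(-T/2)M_{\lambda,e}$. Let $V_0$ be $V$ at $t=0$, extended to a
Hermitian form on $\C^4$. It is negative definite on $\{x=0\}$ and takes a
positive value, so it has one positive and three negative squares.

By Lemma~\ref{key}, $V_0(N\xi)>V_0(\xi)$ for all $\xi\ne0$. Hence $N$ has no
eigenvalue of modulus $1$. If $\xi\ne0$ lies in the expanding spectral
subspace of $N$, then $V_0(N^{-j}\xi)$ decreases strictly to $0$, so
$V_0(\xi)>0$. In the same way $V_0$ is negative definite on the contracting
subspace. These two complementary subspaces must therefore have dimensions
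$1$ and $3$.

So $M_{\lambda,e}$ has exactly one eigenvalue $\rho$ with $|\rho|>\exp(T/2)$,
counted with multiplicity. It is simple and real. The corresponding real
solution has $V>0$ for $\tau\ge0$, so its component $x$ never vanishes there.
Thus $\rho>0$. Jensen's inequality gives $T/2\ge\sqrt2\,\pi$, which proves
\eqref{bound}. The eigenvectors for $\rho$ and $\rho^{-1}$ span an invariant
symplectic plane, which gives the factor $D(\rho)$.
\end{proof}

\begin{remark}
A simple real eigenvalue persists under real perturbations. By
Theorem~\ref{thmR}, for fixed $m$ and $e$ the non-convex ERE therefore has a
real multiplier above $85$ for all sufficiently small positive $m_3,m_4$.
\end{remark}

\section{The stability diagram of the convex ERE}\label{s5}

We use $\lambda=\lambda_-\in[0,\frac34]$ as the parameter. On this interval
$\beta=4\lambda(3-\lambda)$ is strictly increasing.

\subsection{Two band functions}

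For $\theta\in[0,\pi]$, let $\cH_\theta$ be the space of
$z\in H^1_{\rm loc}(\R,\C^2)$ with $z(t+2\pi)=\exp(i\theta)z(t)$. All
integrals below are over $[-\pi,\pi]$. The kernel of the Hermitian form
\begin{equation}\label{Q}
Q_{\lambda,e}(z)=\int\Big(|z'+Jz|^2-|z|^2
+\frac{\langle K_\lambda z,z\rangle}{k}\Big)\,dt
\end{equation}
on $\cH_\theta$ consists of the solutions with multiplier $\exp(i\theta)$. We
often omit the subscript $e$.

Put $\zeta=R(t)z$, so that $|\zeta'|=|z'+Jz|$. Since $k''=1-k$, an
integration by parts gives the ground state identity (compare \cite{ZL,WZ})
\[
Q_\lambda(z)=\int\Big(k^2\big|(\zeta/k)'\big|^2
+\frac{\langle(K_\lambda-I)z,z\rangle}{k}\Big)\,dt .
\]
As $K_{3/4}\ge\frac32I$ and $k\le2$, we get
\begin{equation}\label{pos}
Q_{3/4}(z)\ge\tfrac14\int|z|^2\,dt .
\end{equation}
By \eqref{Q} and \eqref{pos}, $Q_{3/4}$ defines an equivalent inner product on
$\cH_\theta$. Moreover
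\[
Q_\lambda=Q_{3/4}-(\tfrac34-\lambda)W,\qquad
W(z)=\int\frac{3|x|^2-2|y|^2}{k}\,dt .
\]
The form $W$ is compact, and it is positive on the infinite-dimensional
subspace $\{y=0\}$. Let $\mu_1\ge\mu_2\ge\dots>0$ be its positive eigenvalues
relative to $Q_{3/4}$, and put $\Lambda_j=\frac34-1/\mu_j$. For
$\lambda\in[0,\frac34]$ the spectral theorem gives
\begin{equation}\label{count}
\operatorname{index}Q_\lambda=\#\{j:\Lambda_j>\lambda\},\qquad
\dim\ker\big(M_{\lambda,e}-\exp(i\theta)\big)=\#\{j:\Lambda_j=\lambda\}.
\end{equation}
Multiplication by $\exp(i\theta t/2\pi)$ identifies $\cH_0$ with
$\cH_\theta$. The min-max principle then shows that each $\Lambda_j$ is
continuous in $(\theta,e)$.

When $e=0$, the form $Q_\lambda$ splits over the modes $\exp(i\nu t)$ with
$\nu\in\theta/2\pi+\Z$. Its block at $\nu$ is $\nu^2I-2i\nu J+K_\lambda$,
which has positive trace and determinant
\begin{equation}\label{det}
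\nu^4-(1-\lambda)\nu^2+3\lambda(3-2\lambda).
\end{equation}

\begin{lemma}\label{kepler}
For every $e\in[0,1)$ we have $\Lambda_1=\Lambda_2=\Lambda_3=0$ at
$\theta=0$, and $\Lambda_2>0>\Lambda_3$ for $0<\theta\le\pi$.
\end{lemma}

\begin{proof}
For $\lambda=0$ the system is the linearized Kepler problem, rotated by a
right angle. Let $\Phi$ be the Kepler flow, $X$ its vector field and
$\mathcal E$ the energy. Every elliptic orbit is periodic, with a period
$P(\mathcal E)$ such that $dP/d\mathcal E\ne0$. Differentiating
$\Phi^{P(\mathcal E(\xi))}(\xi)=\xi$ shows that the monodromy is
$I-(dP/d\mathcal E)\,X\otimes d\mathcal E$, where $d\mathcal E(X)=0$. So
$M_{0,e}-I$ is nilpotent of rank one.

By \eqref{count}, the number of vanishing $\Lambda_j$ is $3$ for $\theta=0$
and $0$ for $0<\theta\le\pi$, whatever the value of $e$. By continuity, the
number of positive $\Lambda_j$ is then also independent of $e$. At
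$e=\lambda=0$ the determinant \eqref{det} is $\nu^2(\nu^2-1)$, which is
negative exactly for $0<|\nu|<1$. So this number is $0$ for $\theta=0$ and
$2$ for $0<\theta\le\pi$.
\end{proof}

Fix $e$ and write $f=\Lambda_2$, $g=\Lambda_1$. These functions are continuous
on $[0,\pi]$, vanish at $0$, and satisfy $0<f\le g<\frac34$ on $(0,\pi]$.
For $\lambda>0$, only $f$ and $g$ contribute to \eqref{count}. Each solution
$\theta\in(0,\pi)$ of $f=\lambda$ or of $g=\lambda$ accounts for two of the
four multipliers, namely $\exp(\pm i\theta)$. This proves the following
counting rule.

\begin{lemma}\label{two}
For $\lambda>0$, the equations $f=\lambda$ and $g=\lambda$ have at most two
solutions in $(0,\pi)$ in total, a common solution being counted twice. If
they have two, then $M_{\lambda,e}$ is diagonalizable with spectrum on the
unit circle.\qed
\end{lemma}

The rotation angles in the normal forms are determined by the directions in
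which $f$ and $g$ cross the level $\lambda$. Recall the Krein form
$G=\operatorname{Im}(\bar z^{\,T}p)$, which is constant along solutions.

\begin{lemma}\label{krein}
Let $\lambda>0$ and $0<\theta<\pi$, and let $\exp(i\theta)$ be a semisimple
eigenvalue of $M_{\lambda,e}$. Suppose that those of $f,g$ which equal
$\lambda$ at $\theta$ all cross this level upwards. Then $G$ is negative
definite on the eigenspace, and each of them contributes a factor
$R(2\pi-\theta)$ to $M_{\lambda,e}$. If they all cross downwards, then $G$ is
positive definite and the factors are $R(\theta)$.
\end{lemma}

\begin{proof}
For $z$ in the kernel of $Q_\lambda$ on $\cH_\theta$, formula \eqref{Q} gives
\[
\frac{d}{ds}\,Q_\lambda\big(\exp(ist/2\pi)z\big)\Big|_{s=0}=2G(z).
\]
On this kernel $\partial_\lambda Q_\lambda=W=Q_{3/4}/(\frac34-\lambda)$ is
positive definite. By first-order perturbation theory for analytic
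self-adjoint families \cite[Chapter VII]{Kato}, the right derivatives at
$\theta$ of the bands through $\lambda$ are the eigenvalues of $-2G$ relative
to $W$ on the kernel. So $G\le0$ there for upward crossings, and $G\ge0$ for
downward ones.

The form $G$ is nondegenerate on $\C^4$, and the eigenspace is $G$-orthogonal
to all other generalized eigenspaces. Hence $G$ is nondegenerate on it, and
therefore definite. The real and imaginary parts of a $G$-orthogonal
eigenbasis give the stated factors. The sign is fixed by the eigenvector
$(p,z)=(1,-i)$ of $R(\theta)$ for $\exp(i\theta)$, which has $G=1$.
\end{proof}

\subsection{The four regions and their normal forms}

Define
\[
\lambda_l=f(\pi),\qquad \lambda_m=g(\pi),\qquad \lambda_r=\max_{[0,\pi]}g ,
\]
and let $\beta_l,\beta_m,\beta_r$ be the corresponding values of $\beta$. They
are continuous in $e$, and $0<\lambda_l\le\lambda_m\le\lambda_r<\frac34$.

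\begin{proof}[Proof of Theorem~\ref{thmC}(i)--(v)]
Item (v) is \eqref{count} at $\theta=\pi$. Item (iv) holds because the range
of $g$ is $[0,\lambda_r]$ and no band exceeds $\lambda_r$.

(i) If $0<\lambda<\lambda_l$, then $f$ and $g$ both take the value $\lambda$
in $(0,\pi)$. By Lemma~\ref{two}, each does so only once, hence upwards, and
$M$ is diagonalizable. Lemma~\ref{krein} gives the normal form.

(iii) If $\lambda_m<\lambda<\lambda_r$, then $g$ takes the value $\lambda$ on
both sides of a maximum point. By Lemma~\ref{two} there are no other
solutions. So the first crossing is upward and the second is downward, and
Lemma~\ref{krein} gives the normal form.

In both cases $M$ is linearly stable and $G$ is definite on each eigenspace.
By Krein's theorem \cite[Chapter III]{YS}, such a matrix is strongly stable.

(ii) Suppose $\lambda_l<\lambda_m$. First, $f\le\lambda_l$ everywhere.
Otherwise a level between $\lambda_l$ and $\max f$ would be taken twice by $f$
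and at least once by $g$ in $(0,\pi)$, contrary to Lemma~\ref{two}.

Write the multipliers as $\rho_1^{\pm1},\rho_2^{\pm1}$, and put
$\sigma_j=\rho_j+\rho_j^{-1}$. The $\sigma_j$ are the roots of a real monic
quadratic depending continuously on $\lambda$, and
$\det(M+I)=(\sigma_1+2)(\sigma_2+2)$. For $\lambda_l\le\lambda<\lambda_m$ the
equation $g=\lambda$ has a solution in $(0,\pi)$. So one root, say
$\sigma_1$, lies in $(-2,2)$, and $\sigma_2$ is real. At $\lambda=\lambda_l$
we have $\sigma_2=-2$.

For $\lambda$ slightly above $\lambda_l$, the inequalities $f<\lambda<g$ hold
on a fixed neighbourhood of $\theta=\pi$. So the root near $-2$ is not of the
form $2\cos\theta$, and it must be less than $-2$. Thus $\det(M+I)<0$ for
these $\lambda$, and by (v) this sign persists on $(\lambda_l,\lambda_m)$.
Hence $\sigma_2<-2$ on the whole interval, which gives the factor $D(-\rho)$.
The remaining pair of multipliers is simple. So $g$ crosses $\lambda$ only
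once, hence upwards, and Lemma~\ref{krein} applies.
\end{proof}

\subsection{The boundary curves}

\begin{proof}[Proof of Theorem~\ref{thmC}(vi)]
At $\nu=\pm\frac12$, the determinant \eqref{det} equals
$-\frac1{16}(96\lambda^2-148\lambda+3)$. So for $e=0$,
\[
\lambda_l=\lambda_m=\lambda^*=\frac{37-\sqrt{1297}}{48}.
\]
Write $K_{\lambda^*}=\diag(d_1,d_2)$, so that
$(d_1+\frac14)(d_2+\frac14)=1$. With $X=(d_2+\frac14)^{1/2}$ and
$Y=-(d_1+\frac14)^{1/2}$, the kernel is spanned by
\[
z^+=\big(X\cos\tfrac t2,\ Y\sin\tfrac t2\big)^T,\qquad
z^-=\big(X\sin\tfrac t2,\ -Y\cos\tfrac t2\big)^T .
\]

For every $e$, the involution $(x(t),y(t))\mapsto(x(-t),-y(-t))$ of $\cH_\pi$
preserves $Q_\lambda$ and $W$. So the eigenvalue problem splits over its two
eigenspaces, which contain $z^+$ and $z^-$ respectively. At $e=0$ each of
them carries exactly one positive $\Lambda_j$. This remains true for all $e$,
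because no $\Lambda_j$ vanishes at $\theta=\pi$. Call these two values
$\lambda^\pm(e)$. Each comes from a simple eigenvalue of an analytic family,
so it is real analytic in $e$. Also
$\{\lambda^+,\lambda^-\}=\{\lambda_l,\lambda_m\}$.

At $(\lambda,e)=(\lambda^*,0)$ we compute
\begin{align*}
\partial_eQ(z^\pm)&=\mp\tfrac\pi2(d_1X^2-d_2Y^2)=\pm\tfrac\pi8(3-5\lambda^*),\\
\partial_\lambda Q(z^\pm)&=\pi(3X^2-2Y^2)=\tfrac\pi4\sqrt{1297}.
\end{align*}
Therefore $(\lambda^\pm)'(0)=\mp(3-5\lambda^*)/(2\sqrt{1297})$. Substituting
in $\beta=4\lambda(3-\lambda)$ and $\beta'=4(3-2\lambda)\lambda'$ gives the
stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(vii)]
For $0\le\lambda\le\frac34$, the polynomial \eqref{det} has a real root $\nu$
exactly when $25\lambda^2-38\lambda+1\ge0$. Hence
$\lambda_r(0)=(19-4\sqrt{21})/25$, which gives the value of $\beta_r(0)$. As
$\lambda_r(0)>\lambda^*$, continuity gives $\beta_m<\beta_r$ for small $e$.

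It remains to show that $\lambda_r\to0$ as $e\to1$. Suppose instead that
$\lambda_r(e_j)\ge\lambda>0$ along a sequence $e_j\to1$. Then there are
$z_j\in\cH_{\theta_j}$ with $\int|z_j|^2=1$ and $Q_{\lambda,e_j}(z_j)\le0$.
Since $K_\lambda$ is positive definite, \eqref{Q} shows that the $z_j$ are
bounded in $H^1(-\pi,\pi)$. A subsequence converges weakly in $H^1$, and
uniformly, to some $z$ with $\int|z|^2=1$. Weak lower semicontinuity and
Fatou's lemma give $Q_{\lambda,1}(z)\le0$.

In particular $\int|z|^2/(1+\cos t)<\infty$. This forces $z(\pm\pi)=0$, so
$z$ extends to an element of $\cH_0$. On $\cH_0$ we have $Q_{0,e}\ge0$ by
Lemma~\ref{kepler}. Together with \eqref{pos}, this gives
\[
Q_{\lambda,e}(z)=\big(1-\tfrac43\lambda\big)Q_{0,e}(z)
+\tfrac43\lambda\,Q_{3/4,e}(z)\ge\tfrac13\lambda
\qquad\text{for all } e<1 .
\]
Since $1+e\cos t\ge\frac12(1+\cos t)$, dominated convergence yields
$Q_{\lambda,1}(z)\ge\frac13\lambda>0$, a contradiction.
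\end{proof}

\end{document}
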